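\documentclass[12pt,a4paper]{amsart}
\usepackage[top=3cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{noTitle}[equation]{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ow}{\omega}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp thresholds for extending cyclic actions]
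{Sharp thresholds for extending symplectic cyclic actions to Hamiltonian circle actions in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all pairs $(M,n)$, with $M$ a rational or ruled four-manifold, such that for every symplectic form on $M$ every Hamiltonian diffeomorphism of order $n$ lies in a Hamiltonian circle action. For rational $M$ the condition is $b_2(M)\le 5$, whatever the value of $n$. For irrational ruled $M$ it is $b_2(M)\le s(n)+2$, where $s(n)$ is an explicit arithmetic function. We solve the same problem for homologically trivial symplectic actions. We also show that, for a fixed form, all Hamiltonian diffeomorphisms of large finite order lie in circle actions.
\end{abstract}

\maketitle

\section{Introduction}

\begin{Question}\label{Q}
Let $M$ be a four-manifold that carries a Hamiltonian circle action for some symplectic form, and let $n\ge2$. For which pairs $(M,n)$ is it true that, for every symplectic form on $M$, every $\Z_n$-action generated by a Hamiltonian diffeomorphism extends to a Hamiltonian circle action? What if the action is only assumed to be symplectic and homologically trivial?
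\end{Question}

Our four-manifolds are closed and connected, and actions on them are effective. An action is \emph{homologically trivial} if the group acts as the identity on homology, as it does when the generator is Hamiltonian. A cyclic action \emph{extends} if its image in the symplectomorphism group is contained in the image of a Hamiltonian circle action. By Karshon \cite{Kar}, the manifolds in Question \ref{Q} are of two kinds. The \emph{rational} ones are $S^2\times S^2$ and $M_k=\CP^2\#k\overline{\CP^2}$, $k\ge0$. The \emph{irrational ruled} ones are the $k$-fold blowups, $k\ge0$, of $S^2$-bundles over a surface $\Sigma$ of genus $g\ge1$; these have $b_2=k+2$.

The extension problem is due to K\k{e}dra. Homologically trivial actions always extend on $\CP^2$, by Chen \cite{Chen}, and on $S^2$-bundles over $S^2$, by Chiang--Kessler \cite{CK2}. In \cite{CK1}, Chiang and Kessler found involutions that do not extend, on $M_6$ and on a three-fold blowup of $\Sigma\times S^2$. They also outlined examples of even order $n$ on $(n+1)$-fold blowups of $\Sigma\times S^2$. Their involution of $M_6$ is Hamiltonian, by Li--Li--Wu \cite{LLW}. Lindsay--Zhang \cite{LZ} found homologically trivial involutions that do not extend on irrational ruled manifolds with any $b_2\ge2$. For $n\ge3$, $g\ge2$ and $b_2=2$, they proved extension after a possible change of the symplectic form. They also note that no rational counterexample of order greater than two was known.

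In this paper we answer Question \ref{Q} completely. Consider sequences of pairs of integers in which the first term is $(1,1)$, and a term $(x,y)$ is followed by $(x,x+y)$ or by $(x+y,y)$. Let $s(n)$ be the least $s$ such that the $s$-th term of some such sequence contains a multiple of $n$. Then $1+\log_2n\le s(n)\le n$, and the first values are
\[
\begin{array}{c|cccccccccccc}
n&2&3&4&5&6&7&8&9&10&11&12&13\\ \hline
s(n)&2&3&4&4&6&5&5&6&6&6&6&6
\end{array}
\]

\begin{Theorem}\label{main}
Let $M$ be rational or irrational ruled, and let $n\ge2$. Set $\beta=5$ in the first case and $\beta=s(n)+2$ in the second.
\begin{enumerate}[\upshape(i)]
\item If $b_2(M)\le\beta$ then, for every symplectic form on $M$, every $\Z_n$-action generated by a Hamiltonian diffeomorphism extends.
\item If $b_2(M)>\beta$ then some symplectic form on $M$ admits both a Hamiltonian circle action and a $\Z_n$-action, generated by a Hamiltonian diffeomorphism, that does not extend.
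\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{main2}
Part {\upshape(i)} of Theorem \ref{main} holds for all homologically trivial symplectic $\Z_n$-actions, with exactly two exceptions: $M$ is irrational ruled and $n=2$; or $M$ is an $S^2$-bundle over the torus. In these cases some symplectic form on $M$ admits both a Hamiltonian circle action and a homologically trivial $\Z_n$-action that does not extend.
\end{Theorem}

Thus counterexamples of every order occur on $M_5$, and none occur on $M_4$. For a fixed form, however, only finitely many orders occur.

\begin{Theorem}\label{main3}
For every rational or irrational ruled $(M,\ow)$ there is a number $N$ such that, for $n>N$, every $\Z_n$-action generated by a Hamiltonian diffeomorphism extends. Unless $M$ is an $S^2$-bundle over the torus, the same holds for homologically trivial symplectic actions.
\end{Theorem}

In Section \ref{sec:tame} we prove a Nakai criterion for a cohomology class to contain a form that tames a given almost complex structure. In Section \ref{sec:isotopy} we deduce an equivariant version of McDuff's theorem \cite{McD2} that turns deformations into isotopies. Such a version, for Hamiltonian circle actions and homologically trivial cyclic actions, is the subject of work announced by Chakravarthy--Chiang--Kessler--Pinsonnault \cite{CCKP}. Their approach is to find invariant curves explicitly. Ours needs no invariant curves for the inflation, and we do not use their results.

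In Section \ref{sec:models} we deform a symplectic action to a holomorphic one. In Section \ref{sec:extend} we extend the holomorphic action and return to the original form, which proves the positive statements.

Sections \ref{sec:rational} and \ref{sec:irrational} contain the counterexamples. They develop the idea, from \cite{CK1}, of blowing up a $\Z_n$-fixed sphere away from its poles. In Section \ref{sec:remarks} we add a recursive criterion for an individual action to extend.

\section{Taming classes}\label{sec:tame}

From now on $M$ is rational or irrational ruled, so $b_2^+(M)=1$. We identify $H_2(M;\R)$ with $H^2(M;\R)$. A \emph{$J$-curve} is the image of a simple $J$-holomorphic map from a closed connected Riemann surface. A class \emph{tames} $J$ if it contains a closed form that tames $J$. The classes that tame $J$ form an open convex cone.

We use the following consequence of Taubes' theorem \cite{Tau} and the wall crossing formula of Li--Liu \cite{LL2}; see \cite{McD2} or \cite[Section 2.2]{Pin}.

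\begin{Theorem}\label{taubes}
Let $J$ be compatible with a symplectic form $\ow$ on $M$, and let $b$ be a rational class with $b^2>0$ and $b\cdot[\ow]>0$. Then $b$ is a linear combination, with positive coefficients, of classes of $J$-curves.
\end{Theorem}

The aim of this section is the next statement.

\begin{Theorem}\label{nakai}
Let $J$ be compatible with a symplectic form $\ow$ on $M$. Let $a$ be a real class with $a^2>0$, $a\cdot[\ow]>0$, and $a\cdot C>0$ for every $J$-curve $C$. Then $a$ tames $J$.
\end{Theorem}

The proof uses Sullivan's duality \cite{Sul}. Criteria of this kind for particular rational and ruled manifolds are due to Zhang \cite{Zh}; see also \cite{OAI} on the relation between taming and compatible forms. Lemma \ref{cycles} below is close to results of Elkhadhra \cite{Elk}, Tan--Wang--Zhou--Zhu \cite{TWZZ} and Cattalani \cite{Cat}. We claim no priority for this section, and we prove what we need directly.

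Use the metric $\ow(\cdot,J\cdot)$. Let $P\to M$ be the bundle of complex lines in $TM$, and regard $\ell\in P$ as a unit $2$-vector $v\wedge Jv$. A \emph{positive cycle} is a finite positive measure $\mu$ on $P$ such that $\int\alpha(\ell)\,d\mu=0$ for every exact $2$-form $\alpha$. It has a homology class $[\mu]$. For $Z\subset M$, write $\mu|_Z$ for the restriction of $\mu$ to the part of $P$ over $Z$. The area measure of a $J$-curve $C$, lifted to its tangent lines, is a positive cycle $\mu_C$.

\begin{Lemma}\label{cycles}
Let $\mu$ be a positive cycle and $C$ a $J$-curve. Then $\mu$ has no mass over any point of $M$, and $\mu|_C=c\,\mu_C$ for some $c\ge0$. If $c=0$ then $[\mu]\cdot C\ge0$.
\end{Lemma}

\begin{proof}
The letter $K$ stands for positive constants that are independent of the small parameter $r>0$.

\emph{Points.} Near $x\in M$ write $\ow=d\lambda$ with $|\lambda|\le K\dist(\cdot,x)$. Let $\chi_r\geq 0$ equal $1$ near $x$, be supported in the $r$-ball about $x$, and satisfy $|d\chi_r|\le K/r$. Then $\int\chi_r\ow\,d\mu=-\int d\chi_r\wedge\lambda\,d\mu$. The right side is at most $K$ times the mass over the punctured $r$-ball, which tends to $0$. So there is no mass over $x$.

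\emph{Smoothing $C$.} Choose vector fields $V_1,\dots,V_m$ that span $TM$, and let $\phi_v$, $v\in\R^m$, be the time-one flow of $\sum v_iV_i$. Let $\rho$ be a smooth compactly supported probability density on $\R^m$ with $\rho(0)>0$. Average the currents $\phi_v(C)$ with respect to $r^{-m}\rho(v/r)\,dv$. Since $v\mapsto\phi_v(x)$ is a submersion near $0$, the result is a smooth closed $2$-form $\Theta_r$ in the class of $C$. For $\ell\in P_y$,
\[
\Theta_r(\ell)=\int\zeta\wedge\ell\;d\nu_{r,y}(\zeta).
\]
Here $\Lambda^4T_yM$ is identified with $\R$, and $\nu_{r,y}$ is a positive measure on the $2$-vectors $\zeta=d\phi_v(T_xC)$ with $x\in C$, $\phi_v(x)=y$ and $|v|\le Kr$.

The image of $r^{-m}\rho(v/r)\,dv$ under $v\mapsto\phi_v(x)$ has density at most $Kr^{-4}$. This density vanishes outside the $Kr$-ball about $x$, and is at least $r^{-4}/K$ on the $(r/K)$-ball. By the monotonicity formula, the area of $C$ in an $r$-ball centred on $C$ lies between $r^2/K$ and $Kr^2$. Hence the total mass of $\nu_{r,y}$ is at most $Kr^{-2}$, is zero if $\dist(y,C)>Kr$, and is at least $r^{-2}/K$ if $\dist(y,C)\le r/K$.

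Each $\zeta$ is decomposable and lies within $Kr$ of a point of $P_y$. All points of $P_y$ have the same self-dual part, so $|\zeta^+-\ell^+|\le Kr$. As $\zeta\wedge\zeta=\ell\wedge\ell=0$, we get
\[
2\,\zeta\wedge\ell=-(\zeta-\ell)\wedge(\zeta-\ell)=|\zeta-\ell|^2-2|\zeta^+-\ell^+|^2\ge|\zeta-\ell|^2-Kr^2.
\]
Therefore
\begin{equation}\label{theta}
\Theta_r(\ell)\ge\tfrac12\int|\zeta-\ell|^2\,d\nu_{r,y}(\zeta)-K.
\end{equation}
In particular, $[\mu]\cdot C=\int\Theta_r\,d\mu$ is at least $-K$ times the mass over the $Kr$-neighbourhood of $C$. Letting $r\to0$ gives $[\mu]\cdot C\ge0$ when $\mu|_C=0$.

\emph{The restriction to $C$.} Let $U$ be a small chart about a smooth point of $C$, in which $C=\{w=0\}$ for a submersion $w$ to $\R^2$. Write $\|dw\|_\ell$ for the norm of $dw$ on the plane $\ell$. For $y\in U$, the planes $\zeta$ above are $Kr$-close to $\ker dw_y$, so $\|dw\|_\ell\le K|\zeta-\ell|+Kr$. By \eqref{theta}, we have $\Theta_r(\ell)\ge r^{-2}\|dw\|_\ell^2/K-K$ where $|w|\le r/K$, and $\Theta_r\ge-K$ everywhere. Since $\int\Theta_r\,d\mu$ does not depend on $r$, we obtain, after rescaling $r$,
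\begin{equation}\label{tilt}
\int_{U\cap\{|w|\le r\}}\|dw\|_\ell^2\,d\mu\le Kr^2.
\end{equation}
So over $U$ the measure $\mu|_C$ is carried by the tangent lines of $C$.

Let $\gamma$ be a $1$-form with compact support in $U$. Let $\chi_r=\chi(w/r)$, where $\chi$ equals $1$ near $0$ and is supported in the unit disc. By Cauchy--Schwarz and \eqref{tilt},
\[
\Bigl|\int\chi_r\,d\gamma\,d\mu\Bigr|=\Bigl|\int d\chi_r\wedge\gamma\,d\mu\Bigr|\le K\,\mu\bigl(U\cap\{0<|w|\le r\}\bigr)^{1/2}\longrightarrow0.
\]
Hence $\mu|_C$ vanishes on $d\gamma$. This says that its density with respect to area, a distribution on $C\cap U$, has zero differential. The smooth part of $C$ is connected and its complement is finite, so $\mu|_C=c\,\mu_C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nakai}]
Suppose that $a$ does not tame $J$. The closed forms in $a$ give an affine space of continuous functions on $P$ that misses the open cone of positive functions. By Hahn--Banach, some nonzero positive measure $\mu$ is nonpositive on this affine space, and hence constant on it. So $\mu$ is a positive cycle with $a\cdot[\mu]\le0$.

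Choose a rational class $b$ close to $a-\epsilon[\ow]$, with $\epsilon>0$ small, such that $a-b$ tames $J$, $b^2>0$ and $b\cdot[\ow]>0$. By Theorem \ref{taubes}, $b=\sum m_i[C_i]$ with $m_i>0$ and distinct $J$-curves $C_i$. By Lemma \ref{cycles}, $\mu=\sum c_i\mu_{C_i}+\mu'$, where $c_i\ge0$ and $\mu'$ is a positive cycle with $[\mu']\cdot C_i\ge0$ for all $i$. In
\[
a\cdot[\mu]=\sum c_i\,a\cdot C_i+b\cdot[\mu']+(a-b)\cdot[\mu']
\]
every term is nonnegative. Since $\mu\ne0$, at least one term is positive. This is a contradiction.
\end{proof}

\section{Deformations of invariant forms}\label{sec:isotopy}

In this section $G$ is a finite group acting homologically trivially on $M$. Two invariant symplectic forms are \emph{$G$-deformation equivalent} if they are joined by a path of invariant symplectic forms.

\begin{Proposition}\label{path}
Let $\ow_t$, $0\le t\le1$, be a path of invariant symplectic forms, and let $a=[\ow_0]$. Let $\mathcal U$ be a nonempty open set of invariant $\ow_1$-compatible almost complex structures. There is a path $J_t$ of invariant $\ow_t$-compatible structures such that $J_1\in\mathcal U$ and $a$ tames every $J_t$.
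\end{Proposition}

\begin{proof}
Prolong the path $\ow_t$ to $[0,2]$. Given a path $J_t$, let $\mathcal M$ be the space of pairs $(t,C)$, where $0<t<2$ and $C$ is an invariant $J_t$-curve on which $G$ acts effectively. We choose $J_t$, with $J_1\in\mathcal U$, so that each component of $\mathcal M$ is a manifold of odd dimension.

This is the usual transversality argument \cite[Chapter 3]{MS2}, applied to invariant sections. Indeed, $C$ is the image of an equivariant simple map $u\colon(S,j)\to M$, with $j$ invariant, and there are countably many types of action on closed surfaces $S$. Since the action on $S$ is effective, there is an open dense set of points $z$ such that $du(z)\ne0$, the stabilizer of $u(z)$ is trivial, and $u^{-1}(G\cdot u(z))=G\cdot z$. Any perturbation of $J_t$ near such a point $u(z)$ extends to an invariant perturbation. So the universal moduli space is cut out transversally, and the Sard--Smale theorem applies. The dimension of $\mathcal M$ is one plus the index of the invariant part of the linearized problem, in which $j$ varies and reparametrizations are divided out. This index is even, because the linearization is equivariantly homotopic to a complex linear operator.

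Let $I$ be the set of $t$ such that $a$ does not tame $J_t$. It is closed and does not contain $0$. Suppose that it has a least element $t_*\le1$. The classes $[\ow_t]$ stay in one component of $\{x\mid x^2>0\}$, so $a\cdot[\ow_{t_*}]>0$. By Theorem \ref{nakai}, there is a $J_{t_*}$-curve $C$ with $a\cdot C\le0$.

Since $b_2^+=1$, the class $a$ is positive on every class of nonnegative square and positive $\ow_{t_*}$-area. Hence $C^2<0$. By positivity of intersections, for each $t$ there is at most one $J_t$-curve in the class of $C$. In particular $C$ is invariant. If a nontrivial element of $G$ fixed $C$ pointwise, then $C$ would be a component of its fixed set. It would then be symplectic for all $\ow_t$, giving $a\cdot C>0$. So $(t_*,C)\in\mathcal M$.

Take a small arc in $\mathcal M$ with $(t_*,C)$ in its interior. The function $t$ is injective on this arc, so it takes a value $t'<t_*$. Then there is a $J_{t'}$-curve in the class of $C$, so $t'\in I$. This contradicts the choice of $t_*$.
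\end{proof}

\begin{Theorem}\label{isotopy}
If $\ow_0$ and $\ow_1$ are cohomologous and $G$-deformation equivalent, then $f^*\ow_1=\ow_0$ for an equivariant diffeomorphism $f$.
\end{Theorem}

\begin{proof}
Take $J_t$ from Proposition \ref{path}. Taming is an open and convex condition. So a partition of unity in $t$, followed by averaging over $G$, gives a smooth path of invariant forms $\ow_t'$ in the class $[\ow_0]$, with $\ow'_t$ taming $J_t$. We may take $\ow_0'=\ow_0$ and $\ow_1'=\ow_1$. Now apply Moser's method equivariantly.
\end{proof}

\section{Cyclic actions on blowups}\label{sec:models}

From now on $G=\Z_n$. Every symplectic form on $M$ is obtained by blowups from a standard form on $\CP^2$ or on an $S^2$-bundle, and cohomologous forms on an $S^2$-bundle are diffeomorphic \cite{LM,LL1}. We write $\F_r$ for the Hirzebruch surface with a section of square $-r\le0$. We use two further results.

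\begin{Theorem}[{\cite[Lemma 1.2]{Pin}}]\label{pin}
If $M\ne M_1$ then, for every tame $J$, every exceptional class of minimal area is represented by an embedded $J$-holomorphic sphere.
\end{Theorem}

\begin{Theorem}[{\cite{Chen}, \cite[Theorem 1.1, Corollary 1.3]{CK2}}]\label{small}
Every homologically trivial symplectic cyclic action on $\CP^2$ or on an $S^2$-bundle over $S^2$ extends. In the second case the form is K\"ahler for an invariant complex structure, which is that of some $\F_r$.
\end{Theorem}

\subsection*{Equivariant blowups}
Let $G$ act symplectically and homologically trivially on $(M,\ow)$, with $b_2(M)=k+2\ge3$. For an invariant compatible $J$, the sphere given by Theorem \ref{pin} is unique in its class, and hence invariant. By the equivariant neighbourhood theorem we can blow it down. This presents $M$ as the equivariant blowup, at a fixed point, of a manifold with a homologically trivial action. After $k$ such steps we reach an $S^2$-bundle $(W,\eta)$. The classes that are blown down, and so the class $[\eta]$, can be chosen to depend only on $(M,\ow)$.

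\begin{Lemma}\label{blowup}
Up to equivariant diffeomorphism and $G$-deformation, an equivariant symplectic blowup depends only on the $G$-deformation class of the form and on the component of the fixed set that contains the centre. The diffeomorphism respects the natural splitting of $H_2$. If the form is K\"ahler for an invariant complex structure, the blowup is equivalent to the complex blowup with an invariant K\"ahler form.
\end{Lemma}

\begin{proof}
Shrinking the ball deforms the blowup, so we may use balls that are as small as we like. Along a path of invariant forms and a path of fixed points, the equivariant Darboux theorem with parameters gives a path of small equivariant balls. Two small equivariant balls for the same form and centre are also joined by such a path. Indeed, rescaling deforms the change of chart to its derivative, and the centralizer of $G$ in $\mathrm{Sp}(4,\R)$ is connected. The blowups along a path form a family of $G$-manifolds over an interval, which is equivariantly trivial.

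Finally, an invariant K\"ahler form can be deformed through such forms until it is flat near the centre, in holomorphic coordinates that linearize the action. The small symplectic blowup is then a K\"ahler form on the complex blowup \cite[Section 7.1]{MS1}.
\end{proof}

\subsection*{Holomorphic models}

\begin{Proposition}\label{model}
Let $G$ act symplectically and homologically trivially on $(M,\ow)$, with $b_2(M)=k+2\ge2$. If $M$ is irrational, assume either that the generator is Hamiltonian, or that $n\ge3$ and $M$ is not an $S^2$-bundle over the torus. Then $\ow$ is $G$-deformation equivalent to a K\"ahler form for an invariant complex structure. The resulting complex surface $X$ has the following form.
\begin{enumerate}[\upshape(i)]
\item If $M$ is rational, $X$ is a $k$-fold blowup of $\F_r$, where $r$ is bounded in terms of $(M,\ow)$ alone.
\item If $M$ is irrational, $X$ is a $k$-fold blowup of a $\CP^1$-bundle over a curve of genus $g$, and $X^G$ contains two curves of genus $g$.
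\end{enumerate}
\end{Proposition}

\begin{proof}
By Lemma \ref{blowup}, it suffices to deform $(W,\eta)$. In the rational case, $\eta$ is already K\"ahler on some $\F_r$, by Theorem \ref{small}. If $F$ is the fibre and $S$ is the section of square $-r$, then $[\eta]^2=2\eta(F)\eta(S)+r\,\eta(F)^2>r\,\eta(F)^2$. There are at most two possible fibre classes, so this bounds $r$.

In the irrational case we begin as in \cite{LZ}. Fix an invariant compatible $J$ on $W$. The $J$-spheres in the fibre class are the fibres of a smooth fibration $W\to\Sigma$ (see \cite{LM} or \cite[Section 2.2]{LZ}). So $G$ acts on $\Sigma$, trivially on homology. By the Lefschetz formula, an element that acts nontrivially on $\Sigma$ has exactly $2-2g$ fixed points. This is impossible if $g\ge2$, or if $W^G\ne\emptyset$. The latter holds if $k\ge1$, and also, by the Arnold conjecture, if the generator is Hamiltonian. Thus $G$ acts trivially on $\Sigma$.

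It follows that $G$ acts on each fibre by an effective rotation, and $W^G$ is an unramified double cover of $\Sigma$. We claim that this cover is disconnected. For $n\ge3$, the two fixed points in a fibre are distinguished by their rotation angles, and the claim follows.

Let $n=2$, with Hamiltonian generator $\sigma$; here we use the Betti number comparison suggested in the last section of \cite{CK1}. If $W^G$ is connected, it has genus $2g-1$ and total Betti number $4g$. An equivariant blowup raises the total Betti number of the fixed set by one. So $M^G$ has total Betti number $4g+k$, whereas $M$ has $4g+4+k$. Extend a perfect Morse function on $M^G$ to an invariant function $h$ on $M$, with Hamiltonian flow $\psi_t$. The square of $\sigma\psi_\epsilon$ is $\psi_{2\epsilon}$, whose fixed points, for small $\epsilon>0$, are the critical points of $h$. So the fixed points of $\sigma\psi_\epsilon$ are the $4g+k$ critical points of $h|_{M^G}$. They are nondegenerate, since $h|_{M^G}$ is Morse and $\sigma$ acts by $-1$ normally to $M^G$. But a nondegenerate Hamiltonian diffeomorphism of a four-manifold has at least as many fixed points as the total Betti number \cite{HS,Ono}. This proves the claim.

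Each fibre is now a Riemann sphere with two marked points. By uniformization with parameters, $W$ is equivariantly and fibrewise diffeomorphic to $\bP(L\oplus\C)$, where $L$ is the normal bundle of a fixed section and $G$ acts on $L$ by scalars. Choose a complex structure on $\Sigma$, a holomorphic structure on $L$, and an invariant K\"ahler form $\eta'$. Let $\tau$ be the pullback of an area form on $\Sigma$. Both $\eta$ and $\eta'$ are positive on the fibres. Hence $\eta+c\tau$ and $\eta'+c\tau$ are symplectic for all $c\ge0$, and so is the segment between them for large $c$.
\end{proof}

\section{Extending the action}\label{sec:extend}

Let $X$ be a projective rational or ruled surface with a homologically trivial holomorphic $G$-action. A \emph{negative curve} is an irreducible curve of negative square. It is invariant under $G$ and under every connected group of automorphisms. In particular, all blowdowns of $X$ are $G$-equivariant. We first record four facts.

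\begin{noTitle}\label{toric}
Let $Y$ be a toric surface with such an action. By Cox's description of $\Aut(Y)$ \cite[Section 4]{Cox}, an automorphism that acts trivially on the Picard group lies in the identity component. This is a linear algebraic group in which the big torus $T$ is a maximal torus. Elements of finite order are semisimple, so after conjugation $G\subset T$.

For every $p\in Y^G$ there is then a subgroup $\Lambda\cong\C^\times$ of $T$ that contains $G$ and fixes $p$. If $p$ is $T$-fixed, take any such subgroup containing $G$. Otherwise take the stabilizer of $p$, which fixes the $T$-invariant curve through $p$ pointwise.
\end{noTitle}

\begin{noTitle}\label{weights}
Let $G\subset\Lambda\cong\C^\times$ act on a projective surface $Y$. If no nonzero weight at a $\Lambda$-fixed point is divisible by $n$, then $Y^G=Y^\Lambda$. Indeed, each component of $Y^G$ contains a $\Lambda$-fixed point, and there the two fixed sets have the same tangent space. Blowing up a $\Lambda$-fixed point with weights $(x,y)$ produces fixed points with weights $(x,y-x)$ and $(x-y,y)$.
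\end{noTitle}

\begin{noTitle}\label{vanish}
Let $C\subset X$ be a smooth irreducible curve. The space $H^2(X,T_X(-\log C))$ is dual to $H^0(X,\Omega^1_X(\log C)\otimes K_X)$. It vanishes in each of the following cases.
\begin{enumerate}[(a)]
\item \emph{$X$ is rational and $-K_X$ is effective.} The dual space embeds in $H^0(\Omega_X^1(\log C))$. This is zero by the residue sequence, since $H^0(\Omega^1_X)=0$ and $[C]\ne0$.
\item \emph{$C$ misses the general member of a family of rational curves that covers $X$.} On the normalization of such a member, $T_X$ is globally generated and has positive degree. So $\Omega_X^1\otimes K_X$ has no sections there.
\end{enumerate}
The argument for (b) also gives $H^2(X,T_X)=0$.
\end{noTitle}

\begin{noTitle}\label{cyclicH1}
Let $\C^\times$ act on $\CP^1$ with weight $m>0$ at $0$. Let $N$ be an equivariant line bundle with weights $w_0$ at $0$ and $w_\infty$ at $\infty$. Its degree is $(w_0-w_\infty)/m$. By Serre duality, the weights of $H^1(\CP^1,N)$ are $w_0+m,w_0+2m,\dots,w_\infty-m$; the list is empty if $\deg N\ge-1$.
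\end{noTitle}

\begin{Lemma}\label{holo}
Suppose that one of the following holds.
\begin{enumerate}[\upshape(A)]
\item $X$ is rational and $3\le b_2(X)\le5$.
\item $X$ is a $k$-fold blowup of $\F_r$, and $n>4^k\max(r,1)$.
\item $X$ is a $k$-fold blowup of a $\CP^1$-bundle over a curve of positive genus, $X^G$ contains two curves of positive genus, and $k\le s(n)$.
\end{enumerate}
Then $G$ lies in a subgroup $\Lambda\cong\C^\times$ of $\Aut(X)$. Moreover, every negative curve $C$ has one of the following properties.
\begin{enumerate}[\upshape(1)]
\item $C\subset X^G$.
\item $C$ is rational, and its normalization $u$ satisfies $H^1(\CP^1,u^*T_X)^G=0$.
\item $C$ is smooth and rational, and $H^2(X,T_X(-\log C))=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
\emph{Case} (A). The surface has a ruling with a section $S$ of negative square. Every singular fibre contains a $(-1)$-curve disjoint from $S$. Contracting such curves presents $X$ as the blowup of $\F_r$, $r\ge1$, at no more than three points. These points may be infinitely near, and none lies on the negative section $S$. Recall that $\F_r\smallsetminus S$ is the total space of $\mathcal O(r)$.

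The blowup at one such point is toric. So is the blowup at two, unless they are distinct points of one fibre. Indeed, since $r\ge1$, a section of $\mathcal O(r)$ can be chosen through two points in different fibres, or through one point in a given non-vertical direction. Then this section, $S$, and two suitable fibres form a toric boundary for which the centres are torus-fixed. The same is true, with any section through the point, if the direction is vertical.

So $X$ is a one-point blowup of a toric surface, except when the centres are three distinct points of one fibre. In the former case, \ref{toric} gives $\Lambda$. In the latter, $G$ fixes three points of that fibre, and so fixes it pointwise. Then \ref{toric} gives a group $\Lambda$ that acts on $\F_r$ and fixes the fibre pointwise, and this action lifts to $X$.

Let $E_i$ be the total transforms of the exceptional curves. We have $-K_X=2S+(r+2)F-\sum E_i$, each $F-E_i$ is effective, and $r+2\ge3$. So $-K_X$ is effective and supported on $S$ and on fibres. A negative curve $C$ other than $S$ or a fibre component therefore has $K_X\cdot C\le0$, and is smooth and rational by adjunction. Thus all negative curves are smooth and rational, and (3) holds by \ref{vanish}(a).

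\emph{Case} (B). By \ref{toric}, we may assume that $G\subset T$ on $\F_r$. If all the centres are $T$-fixed, then $X$ is toric. In that case $\Lambda$ exists, and (3) holds by \ref{vanish}(a).

Otherwise, let the first centre that is not $T$-fixed occur after $j<k$ blowups. Let $\Lambda\supset G$ be its stabilizer, which corresponds to a ray $v$ of the fan. Then $v=\alpha e+\alpha'e'$, where $e,e'$ are rays of the fan of $\F_r$, $\alpha,\alpha'\ge0$, and $\alpha+\alpha'\le2^j$. The weights of $\Lambda$ on $\F_r$ are, up to sign, the determinants of $v$ with the rays of $\F_r$. So they are at most $2^j\max(r,1)$ in absolute value. A blowup at most doubles this bound. By \ref{weights} and induction, all the remaining centres are $\Lambda$-fixed, and all weights on $X$ are smaller than $n$ in absolute value.

Let $C$ be a negative curve that is not in $X^G$. It is the closure of a $\Lambda$-orbit. Let $u$ be its normalization, and let $N$ be the quotient of $u^*T_X$ by the line subbundle tangent to $C$. This subbundle has positive degree, so $H^1(u^*T_X)=H^1(N)$. The weights $w_0,w_\infty$ of $N$ are weights of $X$, so $|w_0|,|w_\infty|<n$. By \ref{cyclicH1}, property (2) holds unless $w_0<0<w_\infty$.

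In that case each end of $C$ is a fixed point with one positive and one negative weight. Near these two distinct points $C$ is a coordinate axis, so $C$ is smooth. Only finitely many orbits have such a point in their closure, so $C$ misses the closure of the general orbit. Then (3) holds by \ref{vanish}(b).

\emph{Case} (C). The two fixed curves are not contained in fibres, so $G$ acts trivially on the base. In the $\CP^1$-bundle, $G$ has exactly two fixed points in each fibre, so the two curves become disjoint sections. The bundle is therefore $\bP(L\oplus\mathcal O)$, and $G$ lies in the group $\Lambda$ that scales $L$.

Blowing up a point of a fixed section creates an isolated fixed point with weights $(1,-1)$. Blowing up a point with weights $(x,-y)$ creates points with weights $(x,-x-y)$ and $(x+y,-y)$. So after $j$ blowups at $\Lambda$-fixed points, each isolated fixed point has weights $(x,-y)$, where $(x,y)$ is among the first $j$ terms of a sequence as in the definition of $s(n)$. For $j<s(n)$, neither entry is divisible by $n$. By \ref{weights} and induction, all $k\le s(n)$ centres are $\Lambda$-fixed.

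A negative curve is $\Lambda$-invariant, so it is a fixed section or a component of a singular fibre. The former satisfies (1). The latter satisfies (3), by \ref{vanish}(b).
\end{proof}

\begin{Proposition}\label{extend}
Suppose that $\ow$ is $G$-deformation equivalent to an invariant K\"ahler form on a surface $X$ as in Lemma \ref{holo}. Then the $G$-action on $(M,\ow)$ extends.
\end{Proposition}

\begin{proof}
\emph{Step 1: we deform $X$ so that every negative curve satisfies {\upshape(1)} or {\upshape(2)}.}
Since $H^2(X,T_X)=0$, the Kuranishi space of $X$ is smooth. Over its $G$-fixed locus we get a family of $G$-surfaces $X_b$, parametrized by a ball $B$. After shrinking $B$, the Kodaira--Spencer map $T_bB\to H^1(X_b,T_{X_b})^G$ is onto for every $b$.

The $X_b$ are projective and equivariantly diffeomorphic to $X$. The K\"ahler form of $X$ tames their complex structures, so it is $G$-deformation equivalent to their invariant K\"ahler forms. They still satisfy the hypothesis of Lemma \ref{holo}. For (B), this uses the stability of exceptional curves \cite{Kod} and the fact that a small deformation of $\F_r$ is some $\F_{r'}$ with $r'\le r$.

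For each class $A\in H_2(M;\Z)$, the set of $b$ such that $A$ is represented by an effective divisor on $X_b$ is closed, by Gromov compactness. By Baire's theorem, we can choose $b$ outside the boundaries of all these sets. Let $C\subset X_b$ be a negative curve with property (3), and let $N_C$ be its normal bundle. Its class is represented on all nearby fibres. These divisors converge to $C$, because $C$ is the only effective divisor in its class on $X_b$.

As $H^0(N_C)=0$, the germ at $C$ of the relative Douady space embeds in the germ of $B$ at $b$. We have just seen that this embedding is onto, so it is an isomorphism. Thus $C$ deforms to first order in every direction of $B$, which means that the map $H^1(T_{X_b})^G\to H^1(N_C)^G$ is zero. But this map is onto, by (3) and the exact sequence
\[
0\to T_{X_b}(-\log C)\to T_{X_b}\to N_C\to0.
\]
So $H^1(N_C)^G=0$, which for a smooth rational curve is (2). Replace $X$ by $X_b$. Let $J_X$ be its complex structure and $\ow_1$ an invariant K\"ahler form.

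\emph{Step 2: the class $a=[\ow]$ tames $J_X$.}
By Theorem \ref{nakai}, and since $b_2^+=1$, it suffices to show that $a\cdot C>0$ for every negative curve $C$. If (1) holds, then $C$ is symplectic for every form along the deformation, so $a\cdot C>0$. If (2) holds, the linearized Cauchy--Riemann operator at $u$ is onto on invariant sections. By the implicit function theorem, the class of $C$ is represented by a $J$-holomorphic sphere for every invariant $\ow_1$-compatible $J$ in a neighbourhood $\mathcal U$ of $J_X$. By Proposition \ref{path}, $a$ tames some $J\in\mathcal U$. So again $a\cdot C>0$.

\emph{Step 3.}
Take a form in $a$ that tames $J_X$, and average it over the circle $S^1\subset\Lambda$, which contains $G$. We get an $S^1$-invariant symplectic form $\ow'$ in $a$. The circle action has fixed points, and a symplectic circle action with fixed points on a four-manifold is Hamiltonian \cite{McD1}. The forms $\ow'$ and $\ow_1$ both tame $J_X$, so $\ow'$ is $G$-deformation equivalent to $\ow_1$, and hence to $\ow$. By Theorem \ref{isotopy}, $(M,\ow)$ and $(M,\ow')$ are $G$-equivariantly symplectomorphic.
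\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i), of the positive part of Theorem \ref{main2}, and of Theorem \ref{main3}]
Rational manifolds with $b_2\le2$ are covered by Theorem \ref{small}. In all other cases, apply Proposition \ref{model} and then Proposition \ref{extend}. For Theorems \ref{main} and \ref{main2}, the surface $X$ satisfies (A) or (C). For Theorem \ref{main3} with $M$ rational, it satisfies (B) once $n$ is large, since $r$ is bounded. With $M$ irrational, it satisfies (C) once $n>2^{b_2(M)}$, since $s(n)\ge1+\log_2n$.
\end{proof}

\section{Examples in the simply connected case}\label{sec:rational}

The two lemmas below are used in this section and in the next. The first one gives the obstruction.

\begin{Definition}
Let $G=\Z_n$ act symplectically and homologically trivially on $(M,\ow)$, where $[\ow]$ is integral. Let $C$ be a sphere in $M^G$. A \emph{pin} of $C$ is an embedded sphere $A$, holomorphic for some invariant compatible almost complex structure, such that
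\[
\int_A\ow=1,\qquad A\cdot C=1,\qquad -n\le A\cdot A\le-1.
\]
\end{Definition}

\begin{Lemma}\label{pins}
For every invariant compatible $J$, the class of a pin is represented by a unique embedded $J$-sphere. If $C$ has three pairwise disjoint pins, then every Hamiltonian circle action that extends the $G$-action fixes $C$ pointwise.
\end{Lemma}

\begin{proof}
Uniqueness follows from $A\cdot A<0$. The space of invariant compatible structures is connected, so it suffices to show that existence is a closed and open condition on $J$. It is closed because a sphere of area $1$ can neither break nor become multiply covered, and a simple sphere in the class of $A$ is embedded by adjunction.

For openness we use an equivariant form of the argument in \cite{HLS}. Let $A'$ be an embedded $J$-sphere in the class of $A$; it is invariant. The fixed sphere $C$ is $J$-holomorphic, so $A'$ meets it transversally in one point $x$. There $G$ acts faithfully on $T_xA'$ and trivially on the normal space of $A'$.

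An invariant element of the cokernel of the normal Cauchy--Riemann operator is an invariant solution of a real linear Cauchy--Riemann equation on $N_{A'}^*\otimes K_{A'}$. This bundle has degree $-A\cdot A-2\le n-2$. A nonzero solution has isolated zeros of positive order, and its leading term at $x$ is $c\,z^j\,dz\otimes e^*$, where $e^*$ is an invariant frame. Invariance forces $n\mid j+1$, so $j\ge n-1$, which exceeds the degree. Hence the operator is onto on invariant sections, and $A'$ persists for nearby invariant $J$.

Given an extending circle action, take an $S^1$-invariant compatible $J$. The three $J$-spheres are $S^1$-invariant and pairwise disjoint. The sphere $C$ is $S^1$-invariant too, being a component of $M^G$. So the circle fixes three points of $C$, and therefore all of $C$.
\end{proof}

\begin{Lemma}\label{family}
Let $\mathcal X\to B$ be a smooth projective family of surfaces over a connected complex manifold, with compatible holomorphic circle actions on $\mathcal X$ and $B$. Let $a$ be the class of a line bundle on $\mathcal X$ that is ample on every fibre.
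\begin{enumerate}[\upshape(i)]
\item All the fibres, with any K\"ahler forms in $a$, are symplectomorphic.
\item Let $b\in B$ be fixed by $\Z_n\subset S^1$, and suppose that the loop $\gamma(t)=e^{2\pi it/n}\cdot b$, $0\le t\le1$, is contractible in $B$. Then, for a $\Z_n$-invariant K\"ahler form in $a$, the generator of $\Z_n$ acts on $X_b$ by a map that is symplectically isotopic to the identity.
\end{enumerate}
\end{Lemma}

\begin{proof}
By a partition of unity on $B$ and averaging, there is a smooth $S^1$-invariant family of K\"ahler forms in $a$ on the fibres. By Moser's method, this family is symplectically trivial over any path or disc in $B$. This gives (i). A disc bounded by $\gamma$ gives symplectomorphisms $h_t\colon X_{\gamma(t)}\to X_b$ with $h_0=h_1=\mathrm{id}$. Then $h_t\circ e^{2\pi it/n}$ is the isotopy in (ii).
\end{proof}

\begin{noTitle}\label{ex-rational}
\textbf{A $\Z_n$-action on $M_k$, for every $n\ge2$ and $k\ge5$.}
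View $\F_n$ as the pullback of $\F_1\to\CP^1$ under $z\mapsto z^n$. The deck group $G=\Z_n$ fixes the fibres over $0$ and $\infty$ pointwise. It lies in a circle action that lifts the rotation of the base. Let $S$ be the negative section, $F$ the fibre class, and $H=S+nF$.

Let $B$ be the space of ordered $(k-1)$-tuples of distinct points in $\F_n\smallsetminus S$. It is simply connected, being the complement of a subset of real codimension four in a simply connected manifold. For $b=(p_1,\dots,p_{k-1})\in B$, let $X_b$ be the blowup at these points; it is diffeomorphic to $M_k$. Put
\[
a=kH+F-\sum_{i=1}^{k-1}E_i=(H+F)+\sum_{i=1}^{k-1}(H-E_i).
\]
The class $H+F$ is the pullback of an ample class. The class $H-E_i$ is nef, since it is represented by the strict transform of a section through $p_i$ that misses the other points, and this curve has square $n-1$. Also $(H-E_i)\cdot E_i=1$. By Nakai's criterion, $a$ is ample on every $X_b$. Note that $a\cdot S=a\cdot E_i=1$.

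Choose $b$ with $p_1,p_2$ in the fibre over $0$, and with the remaining $k-3\ge2$ points in the fibre over $\infty$. Then $G$ acts on $X_b$, homologically trivially. Let $\ow$ be an invariant K\"ahler form in $a$. By Lemma \ref{family}(ii), and since $H^1(M_k;\R)=0$, the generator is Hamiltonian.

If instead all the points lie on one section of $\mathcal O(n)$, then the fibrewise circle action that fixes this section lifts to the blowup. So, by Lemma \ref{family}(i), $(X_b,\ow)$ admits a Hamiltonian circle action.
\end{noTitle}

\begin{noTitle}
\textbf{The action in \ref{ex-rational} does not extend.}
Let $C_0$ and $C_\infty$ be the strict transforms of the two fixed fibres. The spheres $S,E_1,E_2$ are disjoint pins of $C_0$, and $S,E_3,E_4$ are disjoint pins of $C_\infty$. By Lemma \ref{pins}, an extending circle action fixes both $C_0$ and $C_\infty$ pointwise.

For an $S^1$-invariant compatible $J$, the same lemma gives an $S^1$-invariant embedded $J$-sphere $S'$ in the class of $S$. It crosses $C_0$ and $C_\infty$ transversally. So the circle rotates $S'$ nontrivially, and the two crossings are its poles. At both poles the weight normal to $S'$ is zero. Hence the normal bundle of $S'$ has degree zero, contradicting $S\cdot S=-n$. This proves Theorem \ref{main}(ii) for rational $M$.
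\end{noTitle}

\section{Examples in the non-simply connected case}\label{sec:irrational}

For a Hamiltonian circle action on an irrational ruled manifold, the minimum and the maximum of the moment map are fixed surfaces of genus $g$, and there are no other fixed surfaces \cite{Kar}.

\begin{noTitle}\label{ex-irrational}
\textbf{A $\Z_n$-action on the $k$-fold blowup of $\Sigma\times S^2$, for every $k>s=s(n)$.}
Let $G\subset S^1$ rotate the second factor of $X_0=\Sigma\times\CP^1$. Fix a sequence of pairs whose $s$-th term contains a multiple of $n$. Blow up a point $p_1$ of a fixed section. For $1\le i<s$, blow up the fixed point $p_{i+1}$ on the $i$-th exceptional curve whose weights $(x,-y)$ are given by the $i$-th term $(x,y)$. We obtain a surface $X_s$ with one singular fibre, which is a chain of spheres. The circle acts on the last exceptional curve $C$ with a weight divisible by $n$, so $C\subset X_s^G$. Let $A$ and $A'$ be the two neighbours of $C$ in the chain. They are disjoint.

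We check that $-n\le A\cdot A\le-1$; the same argument applies to $A'$. The curve $A$ has square $-1$ when it first appears as a component of a singular fibre. The later centres that lie on $A$ are consecutive and end with $p_s$; let $j$ be their number, so $A\cdot A=-1-j$. Let $(m,m')$ be the pair at the first of them, up to order, with $m$ the weight along $A$. These $j$ blowups create curves with weights $m'+m,\dots,m'+jm$. By the minimality of $s$, among $m',m'+m,\dots,m'+jm$ only the last is divisible by $n$. Hence $j\le n-1$.

Now blow up distinct points $p_{s+1},\dots,p_k$ of $C\smallsetminus(A\cup A')$. We get a surface $X$ with a homologically trivial $G$-action. Keep the name $C$ for the strict transform. The components of the singular fibre, together with a section, form a basis of $H_2(X;\Z)$. So there is an integral class $a_0$ that equals $1$ on each of these components. For large integers $c$, the class $a=a_0+cF$ is ample. Let $\ow$ be an invariant K\"ahler form in $a$.
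\end{noTitle}

\begin{noTitle}
\textbf{The action in \ref{ex-irrational} does not extend.}
The spheres $A$, $A'$ and the exceptional curve over $p_k$ are disjoint pins of $C$. By Lemma \ref{pins}, an extending circle action would have a fixed surface of genus zero, which is impossible.
\end{noTitle}

\begin{noTitle}
\textbf{For large $c$, the generator is Hamiltonian and $(X,\ow)$ admits a Hamiltonian circle action.}
Let $E_i$ be the total transforms of the exceptional curves. Put $\delta_i=a_0\cdot E_i$ and $\lambda=a_0\cdot F$. The classes $F-E_1-E_2$, $E_i-E_{i+1}$ for $i<s$, and $E_s-E_j$ for $j>s$, are nonzero sums of components of the singular fibre. Hence
\begin{equation}\label{sizes}
\delta_1>\dots>\delta_s>\delta_{s+1}=\dots=\delta_k=1,\qquad\delta_1+\delta_2<\lambda.
\end{equation}

Let $\bar B$ be the connected complex manifold of tuples $(q_1,\dots,q_k)$ of the following kind. For $i\le s$, the point $q_i$ lies in the blowup of $X_0$ at $q_1,\dots,q_{i-1}$. The points $q_{s+1},\dots,q_k$ lie in the blowup at $q_1,\dots,q_s$. The circle acts on $\bar B$. Call a tuple \emph{good} if $q_{s+1},\dots,q_k$ are distinct and $a_0$ is positive on all fibre components of the resulting $k$-fold blowup. The good tuples are the increasing union, over $c$, of the invariant open sets $B_c$ on which $a_0+cF$ is ample. The tuple $b=(p_1,\dots,p_k)$ is good.

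A fibre component has class $F-\sum_{i\in I}E_i$, or class $E_j-\sum_{i\in I}E_i$. In the second case all $i\in I$ exceed $j$, and $I=\emptyset$ if $j>s$. By \eqref{sizes}, $a_0$ is positive on the component unless $|I|\ge3$ in the first case, or $|I|\ge2$ in the second. Each $i\in I$ imposes one condition on $q_i$, given the earlier points, apart from the least index in the first case. A coincidence of two of the last $k-s$ points imposes two conditions. So the tuples that are not good lie in finitely many subvarieties of complex codimension at least two.

The loop $e^{2\pi it/n}\cdot b$ consists of good tuples. It lies in $\{(p_1,\dots,p_s)\}\times C^{k-s}$, which is simply connected. So it bounds a disc in $\bar B$ and, by general position, a disc of good tuples. Likewise, a path of good tuples joins $b$ to a tuple of points that lie in distinct fibres on a fixed section of $X_0$. The circle acts on the blowup at this last tuple. For large $c$, the disc and the path lie in $B_c$. Apply Lemma \ref{family} to the component of $B_c$ that contains $b$. It shows that $(X,\ow)$ admits a circle action with fixed points, which is Hamiltonian \cite{McD1}. It also gives a symplectic isotopy from the identity to the generator $\sigma$ of $G$.

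Let $\theta\in H^1(X;\R)$ be the flux of this isotopy. Since $\sigma^n=\mathrm{id}$, the $n$-fold concatenation is a loop of symplectomorphisms, with flux $n\theta$. Its orbits are contractible. For $g\ge2$ this holds because $\pi_1(X)$ has trivial centre. For $g=1$ it holds by Gottlieb's theorem \cite{Got}, because $\chi(X)=k\ne0$. For $\xi\in H^1(X;\R)$, the integral of $n\theta\cup\xi\cup[\ow]$ equals, up to sign, the volume times the value of $\xi$ on an orbit. So it vanishes for all $\xi$, and $\theta=0$ by the hard Lefschetz theorem. The endpoint of a symplectic isotopy with zero flux is Hamiltonian \cite[Section 10.2]{MS1}.

Every irrational ruled manifold with $k\ge1$ is diffeomorphic to a blowup of $\Sigma\times S^2$. So the proof of Theorem \ref{main} is complete.
\end{noTitle}

\begin{noTitle}
\textbf{The exceptions in Theorem \ref{main2}.}
These are essentially known \cite{LZ}; we include them to cover both $S^2$-bundles. In each example, start with an invariant K\"ahler form on the bundle and add a large multiple of an area form on the base. By the classification in \cite{LM}, the result is symplectomorphic to a K\"ahler surface $\bP(L\oplus\mathcal O)$. It therefore admits a Hamiltonian circle action, and so do its sufficiently small blowups.

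Let $n=2$. Take a connected unramified double cover $\tilde\Sigma\to\Sigma$ with deck transformation $\iota$, and a line bundle $L$ on $\tilde\Sigma$. The quotient $\bP(L\oplus\iota^*L)/\iota$ is the projectivization of the direct image of $L$, whose degree is $\deg L$. So both $S^2$-bundles over $\Sigma$ arise. The involution $[x:y]\mapsto[x:-y]$ descends to the quotient. It is homologically trivial, since it acts trivially on the base and preserves the fibre class and the canonical class. Its fixed set is a copy of $\tilde\Sigma$. After any number of small equivariant blowups, the fixed set still has only one component of positive genus. Hence the action does not extend. (By Theorem \ref{main}(i) and the proof of Proposition \ref{model}, such an involution is never Hamiltonian.)

Let $n\ge3$, and let $\Sigma$ be an elliptic curve. Translation by a point of order $n$ acts on $\Sigma\times\CP^1$, and on the symmetric square of $\Sigma$, which is the nontrivial $S^2$-bundle over the torus. These actions are homologically trivial, and the generator has no fixed points. So they do not extend. This completes the proof of Theorem \ref{main2}.
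\end{noTitle}

\section{Further remarks}\label{sec:remarks}

Beyond the thresholds, extension of an individual action reduces to a question about its blowdown. Let $G$ act symplectically and homologically trivially on $(M,\ow)$, with $b_2(M)\ge3$. Let $\delta$ be the minimal area of an exceptional class. Let $(M',\ow')$ be the equivariant blowdown along a sphere $E$ of area $\delta$, as in Section \ref{sec:models}. Let $Z$ be the component of $(M')^G$ that contains the centre.

\begin{Proposition}
The action on $M$ extends if and only if the action on $M'$ extends to a Hamiltonian circle action that admits an $S^1$-equivariant blowup of area $\delta$ at a point of $Z$.
\end{Proposition}

\begin{proof}
By Lemma \ref{blowup}, such an $S^1$-equivariant blowup is $G$-deformation equivalent to $(M,\ow)$, with the same cohomology class. By Theorem \ref{isotopy}, the two are $G$-equivariantly symplectomorphic.

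Conversely, suppose that the action on $M$ extends. Join the structure used to find $E$ to an $S^1$-invariant one, through $G$-invariant compatible structures. By Theorem \ref{pin} and automatic transversality \cite{HLS}, we get a smooth family of $G$-invariant exceptional spheres from $E$ to an $S^1$-invariant sphere. By Moser's method, their blowdowns are $G$-equivariantly symplectomorphic, with the centres in corresponding components of the fixed set.
\end{proof}

Whether a given circle action admits a given equivariant blowup can be read from its decorated graph \cite[Proposition 7.2]{Kar}.

\begin{Remark}
For the actions covered by Proposition \ref{model}, failure to extend is caused only by the symplectic form. The action on the minimal model lies in a circle action. At each blowup, Lemma \ref{blowup} lets us move the centre, within its component of the fixed set, to a point fixed by that circle. So every such action extends after a $G$-deformation of the form. For minimal irrational ruled manifolds with $g\ge2$ and $n\ge3$, extension for some form was proved in \cite{LZ}.
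\end{Remark}

\begin{Remark}
A four-manifold that is neither rational nor ruled has no Hamiltonian circle actions. For such a manifold, K\k{e}dra's question asks whether $\Ham(M,\ow)$ is torsion free; see \cite{AS}. We do not address that problem.
\end{Remark}

\end{document}
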